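\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{times,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Bergman kernel without doubling]{Exponential decay of the Bergman
kernel of the Fock space with an arbitrary subharmonic weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exponential off-diagonal estimate, with absolute constants, for the
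Bergman kernel of the space of entire functions in $L^2(e^{-2\phi})$, where
$\phi$ is any subharmonic function. The metric in the estimate is given by a
capacitary radius, which also characterizes the boundedness and the compactness
of the canonical solution operator to $\dbar$. When $\Delta\phi$ is doubling this
radius is comparable to the usual one, and we show that every such weight is
equivalent to a weight whose kernel decays no faster than exponentially.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\not\equiv-\infty$ be subharmonic in $\C$ and let $\mu=\Delta\phi$. We
write
\[
\|f\|_\phi^2=\int_\C|f|^2e^{-2\phi}\,dm,\qquad
\mathcal F^2_\phi=\{f\in\mathcal H(\C):\|f\|_\phi<\infty\},
\]
where $m$ is the Lebesgue measure. The orthogonal projection $P$ of
$L^2(e^{-2\phi})$ onto $\mathcal F^2_\phi$ is given by the Bergman kernel
$K=K_\phi$,
\[
Pf(z)=\int_\C K(z,\zeta)f(\zeta)e^{-2\phi(\zeta)}\,dm(\zeta).
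\]

Put $\rho(z)=\sup\{t:\mu(D(z,t))\le1\}$ and let $d_\phi$ be the distance of the
metric $\rho^{-2}|dz|^2$. For $\mu$ doubling (and nonzero) and $\rho$ bounded,
M.~Christ \cite{Chr91} proved that
\begin{equation}\label{christ}
|K(z,\zeta)|\le C\,\frac{e^{\phi(z)+\phi(\zeta)}}{\rho(z)\rho(\zeta)}\,
\exp\bigl(-\epsilon\, d_\phi(z,\zeta)\bigr).
\end{equation}
J.~Marzo and J.~Ortega-Cerd\`a \cite{MO09} treated all doubling measures, with
the weaker decay $\exp(-d_\phi^{\,\epsilon})$. Versions in several variables are
due to Delin \cite{Del98}, Lindholm \cite{Lin01} and Dall'Ara \cite{Dal15}, who
derives the decay from a coercivity hypothesis. Recently Liu, Wang and Zeng
\cite{LWZ26} obtained exponential decay for a class of weights in $\C^n$ that
gives \eqref{christ}, when $n=1$, for every doubling measure. We address two
remaining questions: what is true without doubling, and whether \eqref{christ}
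can be improved.

The doubling hypothesis cannot simply be dropped. Take
$\phi(w)=|w|^2+\log|\sin w^2|$. Division by $\sin w^2$ maps $\mathcal F^2_\phi$
isometrically onto the classical Fock space, so
$|K(z,\zeta)|e^{-\phi(z)-\phi(\zeta)}=\frac2\pi e^{-|z-\zeta|^2}$ off the zeros.
For large $x>0$ we have $\rho(x\pm i)=(4\pi)^{-1/2}$, while $\rho(x)\lesssim1/x$.
As $\rho$ is $1$-Lipschitz, $d_\phi(x+i,x-i)\to\infty$, and there is no decay in
terms of $d_\phi$. The radius $\rho$ counts masses that the kernel does not see.
We measure instead how far $\phi$ is from the logarithm of the modulus of a
holomorphic function.

If $D$ is an open disk, $t_D$ denotes its radius and $cD$ the concentric disk of
radius $ct_D$. For $E\subset D$, the capacity $\Cp(E,2D)$ is the infimum of
$\int|\nabla g|^2dm$ over the real $g\in W^{1,2}_0(2D)$ with $g\ge1$ a.e.\ in a
neighborhood of $E$.

\begin{definition}
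A set $E\subset D$ is \emph{exceptional} in $D$ if there is a holomorphic
function $f$ without zeros in a neighborhood of $D\setminus E$ such that
\[
\bigl|\phi-\log|f|\bigr|\le1\quad\text{on }D\setminus E.
\]
Let $\kappa(D)$ be the infimum of $\Cp(E,2D)$ over these sets, and let
\[
r(z)=r_\phi(z)=\inf_{D\ni z}\frac{t_D}{\kappa(D)}\in[0,\infty].
\]
A real function $\psi$ is \emph{admissible} if it is bounded, locally Lipschitz
and $|\nabla\psi|\le1/r$ a.e. We put
$d^*_\phi(z,\zeta)=\sup\{\psi(z)-\psi(\zeta):\psi\text{ admissible}\}$.
\end{definition}

Thus $d_\phi^*$ is the distance of the metric $r^{-2}|dz|^2$, written in a dual
form that does not require $r$ to be continuous. Neither $r$ nor $d^*_\phi$
changes if we add $\log|G|$ to $\phi$, with $G\not\equiv0$ entire. Since $\phi$
may take the value $-\infty$, we use its mean $\phi_s(z)$ over $D(z,s)$. The main
theorem is the following.

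\begin{theorem}\label{main}
There are absolute constants $C,\epsilon>0$ such that for every subharmonic
$\phi\not\equiv-\infty$, all $z,\zeta\in\C$ and all finite $0<s\le r(z)$,
$0<t\le r(\zeta)$,
\begin{equation}\label{main_estimate}
|K(z,\zeta)|\le C\,\frac{e^{\phi_s(z)+\phi_t(\zeta)}}{s\,t}\,
\exp\bigl(-\epsilon\, d^*_\phi(z,\zeta)\bigr).
\end{equation}
\end{theorem}

The natural choice is $s=r(z)$, $t=r(\zeta)$. The next proposition shows that it
is available for almost all points, apart from a trivial case, and that it gives
back \eqref{christ}.

\begin{proposition}\label{radius}
\begin{itemize}
\item[(a)] Either $\phi=\log|G|$ with $G$ entire, and then
$\mathcal F^2_\phi=\{0\}$, or $r$ is locally bounded and positive a.e.
\item[(b)] If $\mu$ is doubling, then $r\sim\rho$, $d^*_\phi\sim d_\phi$ and
$\phi_{r(z)}(z)\le\phi(z)+C$, with constants depending only on the doubling
constant.
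\end{itemize}
\end{proposition}

For instance, if $\mu$ is doubly periodic and $\phi$ is not of the form
$\log|G|$, then $r$ is periodic, hence bounded, and
$d_\phi^*(z,\zeta)\gtrsim|z-\zeta|$. This applies to a lattice of equal point
masses not in $2\pi\mathbb Z$, and to any periodic measure without atoms, however
singular.

For $\phi=|z|^2$ the decay is Gaussian, so one could hope for more than
\eqref{christ}, at least for some doubling measures or in some directions. We
show that the size of $\Delta\phi$ never guarantees more. Examples of slow decay
for particular weights, in a semiclassical setting, were given in \cite{Chr03}.

\begin{theorem}\label{sharp}
Let $\mu$ be doubling. There are $c,C,L>0$, depending only on the doubling
constant, with the following property. Let $\mathcal W$ be the class of smooth
weights $\varphi$ with $|\varphi-\phi|\le C$ and
$c\rho^{-2}\le\Delta\varphi\le C\rho^{-2}$, and put
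\[
\widehat K_\varphi(z,\zeta)=|K_\varphi(z,\zeta)|\,\rho(z)\rho(\zeta)\,
e^{-\phi(z)-\phi(\zeta)}.
\]
\begin{itemize}
\item[(a)] For all $z,\zeta\in\C$ there is $\varphi\in\mathcal W$ with
$\widehat K_\varphi(z,\zeta)\ge c\,e^{-Ld_\phi(z,\zeta)}$.
\item[(b)] There is a single $\varphi\in\mathcal W$ such that
$\sup\{\widehat K_\varphi(z,\zeta):d_\phi(z,\zeta)\ge R\}\ge c\,e^{-LR}$ for
every $R\ge0$.
\end{itemize}
\end{theorem}

The weights in $\mathcal W$ are doubling and their radii are comparable to
$\rho$, so \eqref{christ} gives the matching upper bound
$\widehat K_\varphi\lesssim e^{-\epsilon d_\phi}$. We make no claim about the best
value of $\epsilon$, and we have lower bounds for the kernel only in the doubling
case. For general weights, the radius $r$ is optimal in the sense of part (b) of
the next theorem. We denote by $Nf$ the solution of $\dbar u=f$ of minimal norm
in $L^2(e^{-2\phi})$.

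\begin{theorem}\label{weighted}
Let $\phi\not\equiv-\infty$ be subharmonic.
\begin{itemize}
\item[(a)] There are absolute constants $C,\epsilon>0$ such that, for every
admissible $\psi$,
\[
\|e^{\epsilon\psi}Pf\|_\phi\le3\|e^{\epsilon\psi}f\|_\phi,\qquad
\|e^{\epsilon\psi}Nf\|_\phi\le C\|re^{\epsilon\psi}f\|_\phi .
\]
In particular $Nf$ exists whenever $\|rf\|_\phi<\infty$.
\item[(b)] Conversely, if $\tau>0$ is $1$-Lipschitz and
$\|Nf\|_\phi\le B\|\tau f\|_\phi$ for all bounded $f$ of compact support with
$\|f\|_\phi<\infty$, then $r\le C_B\,\tau$, where $C_B$ depends only on $B$.
\end{itemize}
\end{theorem}

As an application we remove the doubling hypothesis from the compactness
criterion of \cite[Theorem 1.3]{MO09}.

\begin{theorem}\label{compact}
Let $\phi\not\equiv-\infty$ be subharmonic. The operator $N$ is bounded on
$L^2(e^{-2\phi})$ if and only if $r$ is bounded, and $\|N\|\sim\sup r$ with
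absolute constants. It is compact if and only if $r(z)\to0$ as $|z|\to\infty$.
\end{theorem}

\begin{remark}
For regular $\phi$ the operator $\dbar\dbar^*$ is a magnetic Schr\"odinger
operator, see \cite{HH07}. For these operators Kondratiev, Maz'ya and Shubin
\cite{KMS04,KMS09} characterized strict positivity and discreteness of the
spectrum by capacities and, in \cite{KMS09}, an optimization of the gauge. Our
$\kappa$ is a holomorphic counterpart of that idea. For unweighted planar domains
there is a capacitary criterion for closed range in \cite{GLR}. The proofs below
rest on a Hardy inequality, Proposition~\ref{hardy}. Hardy inequalities with a
capacitary weight for the Dirichlet Laplacian were recently proved in
\cite{CXYYZ}, answering a question of Maz'ya; see also \cite{Har26}.
\end{remark}

\section{Preliminaries}

We fix here the notation and gather the facts about capacity, $\dbar$ and
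doubling measures that are needed later. The constants in $\lesssim$ and $\sim$
are absolute, except that for doubling weights they may depend on the doubling
constant. We write $\D=D(0,1)$, $\|v\|_{-\phi}=\|ve^\phi\|_{L^2}$, and $g_D$ for
the mean of $g$ over $D$. We put
\[
\lambda=\frac1r=\sup_D\frac{\kappa(D)}{t_D}\one_D ,
\]
a lower semicontinuous function, and agree that $0\cdot\infty=0$. The numbers
$\kappa(D)$ are invariant under translations and dilations of the plane.

The capacity is monotone and subadditive, and in its definition one may take
$0\le g\le1$. Since $D$ is exceptional in itself,
$\kappa(D)\le2\pi/\log2<10$. If $E$ is exceptional in $D'\supset D$, then
$E\cap D$ is exceptional in $D$. Multiplying $g$ by a cut-off function and using
Friedrichs' inequality, we get
\begin{equation}\label{monotone}
\kappa(D)\lesssim\kappa(D')\qquad\text{if } D\subset D',\ t_{D'}=2t_D.
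\end{equation}

The next lemma is the weak type capacitary inequality for the precise
representative of a Sobolev function \cite[Section 4.8]{EG92}, applied to an
extension of $g-g_D$ to $W^{1,2}_0(2D)$ with comparable Dirichlet integral.

\begin{lemma}\label{weak}
Let $g\in W^{1,2}(D)$ be real and let $E\subset D$ be a set of Lebesgue points of
$g$ at which $|g-g_D|\ge1/3$. Then $\Cp(E,2D)\lesssim\int_D|\nabla g|^2dm$.
\end{lemma}

For a Lipschitz function $v$ with compact support we write
\[
h=|v|e^\phi,\qquad \E(v)=|\nabla h|^2+|\dbar v|^2e^{2\phi}.
\]
The function $h$ is upper semicontinuous. As $e^\phi$ is subharmonic, every point
is a Lebesgue point of $h$. The following is a form of the diamagnetic
inequality.

\begin{lemma}\label{diamagnetic}
We have $h\in W^{1,2}(\C)$ and $\int\E(v)\,dm\le5\|\dbar v\|_{-\phi}^2$.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ and $v$ are smooth. Put $u=ve^\phi$,
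$X=\dbar u-u\dbar\phi=e^\phi\dbar v$ and $Y=\partial u+u\partial\phi$.
Integration by parts gives
\[
\int|X|^2dm=\int|Y|^2dm+\frac12\int|u|^2\Delta\phi\,dm\ge\int|Y|^2dm .
\]
Since $\partial|u|^2=\bar uY+u\bar X$, we have $|\nabla h|\le|X|+|Y|$ a.e., so
$\|\nabla h\|_{L^2}\le2\|\dbar v\|_{-\phi}$. In general, mollify $v$, approximate
$\phi$ by a decreasing sequence of smooth subharmonic functions, and use the
lower semicontinuity of the Dirichlet integral.
\end{proof}

By the Hahn--Banach theorem, for $f\in L^1_{loc}$,
\begin{equation}\label{duality}
\|Nf\|_\phi=\sup\Bigl\{\Bigl|\int fv\,dm\Bigr|:v\in\mathcal C_c^\infty(\C),\
\|\dbar v\|_{-\phi}\le1\Bigr\},
\end{equation}
and $\dbar u=f$ has a solution in $L^2(e^{-2\phi})$ exactly when the supremum is
finite. The same holds with $\phi$ replaced by $\phi$ plus a bounded function.

Finally, let $\mu$ be doubling. Then $\rho$ is positive and $1$-Lipschitz, and we
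have the following facts.
\begin{itemize}
\item[(D1)] \cite[Lemma 2.1]{Chr91} There is $\gamma>0$ such that
$\mu(D')\lesssim(t_{D'}/t_D)^\gamma\mu(D)$ if $D\cap D'\ne\emptyset$ and
$t_{D'}\le t_D$.
\item[(D2)] In every disk $D$ there is a holomorphic $H$ with
$|\phi-\Re H|\lesssim\mu(D)$. Indeed, (D1) gives
$\int_D\log\frac{2t_D}{|w-\xi|}\,d\mu(\xi)\lesssim\mu(D)$ for $w\in D$, and we
use the Riesz decomposition.
\item[(D3)] \cite[Theorem 14]{MMO03} There is a smooth $\widetilde\phi$ with
$|\phi-\widetilde\phi|\lesssim1$, $\Delta\widetilde\phi$ doubling and
$\Delta\widetilde\phi\sim\rho_{\widetilde\phi}^{-2}\sim\rho^{-2}$.
\item[(D4)] \cite[Section 2]{MO09} $K(z,z)\sim e^{2\phi(z)}\rho(z)^{-2}$.
\end{itemize}

\section{Proof of Theorem~\ref{main}}

We first prove a Hardy inequality with weight $\lambda^2$. Part (a) of
Theorem~\ref{weighted} follows from it, and the pointwise estimate is deduced in
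the last step.

\begin{proposition}\label{hardy}
There is an absolute constant $A$ such that
$\|\lambda v\|_{-\phi}\le A\|\dbar v\|_{-\phi}$ for every Lipschitz function $v$
with compact support. In particular $r>0$ a.e.
\end{proposition}

We begin with a single disk. If the energy of $v$ is small, then $1/v$ is close
to a holomorphic function with modulus close to $e^\phi$. We correct it by an
exponential factor, as in the similarity principle of Bers and Vekua. For
$D=D(a,t)$ let
\[
\chi_D(w)=\Bigl(1-\frac{|w-a|}{3t}\Bigr)_+^2
=\Bigl(\frac{\dist(w,\C\setminus3D)}{3t}\Bigr)^2.
\]

\begin{lemma}\label{local}
For every disk $D$ and every Lipschitz $v$ with compact support,
\[
\frac{\kappa(D)}{t_D^2}\int_{3D}h^2\,dm\lesssim\int\chi_D\,\E(v)\,dm .
\]
\end{lemma}

\begin{proof}
We may assume that $D=\D$. Let $I=\int_D\E(v)\,dm$. We claim that
\begin{equation}\label{mean}
\kappa(D)\,h_D^2\lesssim I .
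\end{equation}
By homogeneity we may take $h_D=1$. The set $Q=\{h\ge2/3\}$ is compact and $v$
does not vanish on it. Hence $\dbar v/v$ is bounded near $Q$, and
\[
\int_{Q\cap D}\Bigl|\frac{\dbar v}{v}\Bigr|^2dm
=\int_{Q\cap D}\frac{|\dbar v|^2e^{2\phi}}{h^2}\,dm\le\frac94I .
\]
Given $\sigma>0$, choose an open set $U$ with $Q\cap D\subset U\subset D$, on
which $|v|$ is bounded below and $\int_U|\dbar v/v|^2dm\le\frac94I+\sigma$. Let
$b$ be the Cauchy transform of the bounded function $\one_U\dbar v/v$, minus its
mean over $D$. Then $b$ is continuous and $\dbar b=\one_U\dbar v/v$. Since the
Beurling transform is an isometry,
$\int|\nabla b|^2dm=4\int|\dbar b|^2dm\le9I+4\sigma$.

The function $f=e^b/v$ is holomorphic in $U$, has no zeros, and
\[
\phi-\log|f|=\log h-\Re b\quad\text{in }U .
\]
Let $E$ be the set of points of $D$ where $|h-1|\ge1/3$ or $|\Re b|\ge1/2$. Then
$D\setminus E\subset U$, and on $D\setminus E$ we have
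$|\phi-\log|f||\le\log\frac32+\frac12<1$. Thus $E$ is exceptional, and
Lemma~\ref{weak} gives $\kappa(D)\lesssim I+\sigma$. This proves \eqref{mean}.

By \eqref{mean}, Poincar\'e's inequality and $\kappa(D)<10$, we get
$\kappa(D)\int_Dh^2dm\lesssim I$. To pass to $3D$, apply the one-dimensional
Hardy inequality
\[
\int_{s_0}^3(g(s)-g(s_0))^2ds\le4\int_{s_0}^3(3-s)^2g'(s)^2ds
\]
to $h$ on each radius, and average over the angle and over $s_0\in(1/2,1)$. This
gives $\int_{3D}h^2dm\lesssim\int_Dh^2dm+\int\chi_D|\nabla h|^2dm$. As
$\chi_D\ge4/9$ on $D$, the lemma follows.
\end{proof}

These inequalities cannot just be added, because a point may lie in disks of many
scales. We insert a weight that makes the sum telescope and remove it afterwards.
This adapts the method of Wannebo \cite{Wan90}.

\begin{proof}[Proof of Proposition~\ref{hardy}]
By the Lindel\"of property, $\lambda$ is the supremum of countably many of the
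functions $\kappa(D)t_D^{-1}\one_D$. By monotone convergence it suffices to prove
the inequality for the maximum over a finite family of disks with $\kappa(D)>0$.

For $k\in\mathbb Z$, consider the disks of the family with
$2^k\le\kappa(D)/t_D<2^{k+1}$. Their radii are at most $10\cdot2^{-k}$. Go
through them in order of decreasing radius, and keep $D$ unless $D\subset3D'$ for
some $D'$ kept before. Let $\mathcal D_k$ be the set of disks that are kept. They
are pairwise disjoint. Put
\[
\Omega_k=\bigcup_{D\in\mathcal D_k}3D,\qquad
\chi_k=\sum_{D\in\mathcal D_k}\kappa(D)\chi_D,\qquad
W=\max_k2^k\one_{\Omega_k}.
\]
Then $\kappa(D)t_D^{-1}\one_D\le2W$ for every disk of the original family. We
claim that
\begin{equation}\label{chik}
0\le\chi_k\lesssim1,\qquad|\nabla\chi_k|\lesssim2^k\one_{\Omega_k}\quad
\text{a.e.}
\end{equation}
Fix $w\in\Omega_k$ and consider the $D\in\mathcal D_k$ with $w\in3D$. Being
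disjoint, at most $64$ of them have their radius in any interval $[s,2s]$. Hence
$\chi_k(w)\le2^{k+1}\sum t_D\lesssim1$. Let $D_*$ be the last of them to be kept,
and $t_*$ its radius. For any earlier $D$ we have $D_*\not\subset3D$, so
$\dist(w,\C\setminus3D)\le4t_*$. This bound also holds for $D=D_*$. Therefore
\[
|\nabla\chi_k(w)|\lesssim2^k\sum\frac{\dist(w,\C\setminus3D)}{t_D}
\lesssim2^k\sum\frac{t_*}{t_D}\lesssim2^k ,
\]
and \eqref{chik} is proved.

Let $S_k=\sum_{j\le k}\chi_j$ and $S=\sum_j\chi_j$. By \eqref{chik},
$|\nabla S_k|\lesssim2^k$ and $|\nabla S|\lesssim W$. For $D\in\mathcal D_k$,
both $S_k$ and $S_{k-1}$ are therefore within a bounded distance of the same
constant on $3D$. Let $0<\beta\le1$. Multiplying the inequality of
Lemma~\ref{local} by $\kappa(D)$ and summing over $\mathcal D_k$, we obtain
\[
4^k\int_{\Omega_k}h^2e^{\beta S_k}dm
\lesssim\int\chi_ke^{\beta S_{k-1}}\E(v)\,dm
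\le\frac1\beta\int\bigl(e^{\beta S_k}-e^{\beta S_{k-1}}\bigr)\E(v)\,dm .
\]
At a point where $W=2^k$ we have $S=S_k$. So the sum over $k$ yields
\[
\int W^2h^2e^{\beta S}dm\lesssim\frac1\beta\int e^{\beta S}\E(v)\,dm .
\]
Apply this to $ve^{-\beta S/2}$ in place of $v$. Since
$e^{\beta S}\E(ve^{-\beta S/2})\lesssim\E(v)+\beta^2W^2h^2$, we get
\[
\int W^2h^2dm\le\frac C\beta\int\E(v)\,dm+C\beta\int W^2h^2dm
\]
with $C\ge1$ absolute. The left side is finite because $W$ is bounded. Take
$\beta=1/(2C)$ and use Lemma~\ref{diamagnetic}.
\end{proof}

The next argument is of Agmon type. For the projection we follow the twisting
method of Berndtsson and Charpentier \cite{BC00}.

\begin{proof}[Proof of Theorem~\ref{weighted} (a)]
Let $\epsilon=1/(4A)$ and $\theta=\epsilon\psi$, so that
$|\dbar\theta|\le\epsilon\lambda/2$. For $v\in\mathcal C_c^\infty$,
Proposition~\ref{hardy} applied to $ve^{\pm\theta}$ gives
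\[
\|\lambda ve^{\pm\theta}\|_{-\phi}\le A\|e^{\pm\theta}\dbar v\|_{-\phi}
+\tfrac18\|\lambda ve^{\pm\theta}\|_{-\phi},
\]
and all terms are finite. So
$\|\lambda ve^{\pm\theta}\|_{-\phi}\le2A\|e^{\pm\theta}\dbar v\|_{-\phi}$. If
$\|rf\|_\phi<\infty$, the Cauchy--Schwarz inequality shows that
$f\in L^1_{loc}$, and by \eqref{duality} for the weights $\phi\pm\theta$ there
are solutions of $\dbar u_\pm=f$ with
\begin{equation}\label{twisted}
\|e^{\mp\theta}u_\pm\|_\phi\le2A\|re^{\mp\theta}f\|_\phi .
\end{equation}

Now let $f\in L^2(e^{-2\phi})$ and $F=Pf$. By \eqref{twisted} there is $u$ with
$\dbar u=\dbar(e^{2\theta}F)=2e^{2\theta}F\dbar\theta$ and
\[
\|e^{-\theta}u\|_\phi\le2A\epsilon\|e^\theta F\|_\phi
=\tfrac12\|e^\theta F\|_\phi .
\]
Since $\theta$ is bounded, $H=e^{2\theta}F-u$ belongs to $\mathcal F^2_\phi$.
Hence $\la H,F\ra=\la H,f\ra$ in $L^2(e^{-2\phi})$, and
\[
\|e^\theta F\|_\phi^2=\la H,f\ra+\la u,F\ra
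\le\tfrac32\|e^\theta F\|_\phi\|e^\theta f\|_\phi
+\tfrac12\|e^\theta F\|_\phi^2 .
\]
This is the estimate for $P$. The one for $N$, with $C=8A$, follows from it, from
\eqref{twisted} and from $Nf=u_--Pu_-$.
\end{proof}

\subsection{Pointwise estimates}

The function $\lambda$ may be unbounded in every neighborhood of $z$, and then an
admissible function can oscillate a lot in $D(z,r(z))$. The following lemma
provides enough circles on which it does not.

\begin{lemma}\label{circles}
Let $0<s\le r(z)$ be finite. There is a Borel set $X\subset D(z,s/2)$, which is a
union of circles centered at $z$, such that $m(X)\gtrsim s^2$ and
$|\psi-\psi(z)|\lesssim1$ a.e.\ on $X$ for every admissible $\psi$. Moreover, for
every entire $F$,
\begin{equation}\label{submean}
|F(z)|\lesssim s^{-1}e^{\phi_s(z)}\|\one_XF\|_\phi .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $s=1$. Then $\kappa(D)\le t_D$ for all disks
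containing $0$. Let $\sigma\le\sigma_0$, where $\sigma_0$ is a small absolute
constant. There are an exceptional set $E$ in $D(0,4\sigma)$ and a function
$g\in W_0^{1,2}(D(0,8\sigma))$, equal to $1$ a.e.\ near $E$, such that the
measure $\nu=|\nabla g|^2dm$ has mass at most $5\sigma$. By Vitali's covering
lemma, the points $w$ for which
\begin{equation}\label{growth}
\nu(D(w,t))\le t\sigma^{-1/2}\quad\text{for all }t>0
\end{equation}
fails are contained in a union $Z_\sigma$ of disks whose radii have sum at most
$25\sigma^{3/2}$. We claim that
\begin{equation}\label{lambda}
\lambda\lesssim\sigma^{-1/2}\quad\text{on }D(0,\sigma)\setminus Z_\sigma .
\end{equation}

Let $w$ be in this set and $t\le3\sigma$. Poincar\'e's inequality and
\eqref{growth} give
$|g_{D(w,t)}-g_{D(w,2t)}|\lesssim(t\sigma^{-1/2})^{1/2}$. For $t'\ge3\sigma$,
Friedrichs' inequality gives $|g_{D(w,t')}|\lesssim\sigma^{1/2}$. Summing over
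dyadic radii we find $|g_{D(w,t)}|\lesssim\sigma^{1/4}$, which is less than $1/2$
if $\sigma_0$ is small. The set $E\cap D(w,t)$ is exceptional in $D(w,t)$ and
consists of Lebesgue points where $g=1$. By Lemma~\ref{weak} and \eqref{growth},
$\kappa(D(w,t))\lesssim t\sigma^{-1/2}$. If $t>3\sigma$ then $0\in D(w,t)$ and
$\kappa(D(w,t))\le t$. Any disk $D\ni w$ is contained in $D(w,2t_D)$, so
\eqref{lambda} follows from \eqref{monotone}.

Put $\sigma_j=2^{-j}\sigma_0$. The rays from $0$ that meet $Z_{\sigma_j}$ in the
annulus $\sigma_j/2\le|w|<\sigma_j$ form a set of directions of measure
$O(\sigma_j^{1/2})$. If $\sigma_0$ is small, a set of directions of positive
measure avoids this for all $j\ge0$. Along these rays the integral of $\lambda$
from $0$ to $\sigma_0$ is $\lesssim\sum\sigma_j^{1/2}\lesssim1$, by
\eqref{lambda}.

Let $X$ be the union of the circles $|w|=t$, $\sigma_0/2\le t<\sigma_0$, that
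miss $Z_{\sigma_0}$. Their radii form a set of measure at least
$\sigma_0/2-50\sigma_0^{3/2}\ge\sigma_0/4$, and the integral of $\lambda$ over
each of them is bounded. If $\psi$ is admissible, the bound
$|\nabla\psi|\le\lambda$ can be integrated along almost every ray and almost
every circle. Going from $0$ along one of the good rays and then along a circle,
we get $|\psi-\psi(0)|\lesssim1$ a.e.\ on $X$.

The mean of $\phi$ on the circle $|w|=t$ is an increasing convex function of
$\log t$. By Jensen's inequality, $\phi_1(0)$ is at least its value at
$t=e^{-1/2}>1/2$. So the mean of $\phi$ over $X$ is at most $\phi_1(0)$. Since
$\log|F|$ is subharmonic, Jensen's inequality again gives
\[
|F(0)|^2\le\exp\Bigl(\frac1{m(X)}\int_X\log|F|^2dm\Bigr)
\le\frac{e^{2\phi_1(0)}}{m(X)}\int_X|F|^2e^{-2\phi}dm. \qedhere
\]
\end{proof}

We finish with Kerzman's argument \cite{Ker72}, which is also the one used in
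\cite{MO09}. Let $X$ and $Y$ be the sets given by Lemma~\ref{circles} for $(z,s)$
and $(\zeta,t)$, let $\psi$ be admissible, and put $f=\one_YK(\cdot,z)$. Then
$Pf(z)=\|f\|_\phi^2$. By \eqref{submean} and Theorem~\ref{weighted} (a),
\[
\|f\|_\phi^2\lesssim\frac{e^{\phi_s(z)}}s\,e^{-\epsilon\psi(z)}
\|e^{\epsilon\psi}Pf\|_\phi
\lesssim\frac{e^{\phi_s(z)}}s\,e^{-\epsilon(\psi(z)-\psi(\zeta))}\|f\|_\phi .
\]
By \eqref{submean} at $\zeta$, we also have
$|K(\zeta,z)|\lesssim t^{-1}e^{\phi_t(\zeta)}\|f\|_\phi$. Combining the two
inequalities and optimizing in $\psi$, we obtain \eqref{main_estimate}. \qed

\section{Proof of Theorems~\ref{weighted} (b) and \ref{compact} and of
Proposition~\ref{radius}}

We need two lemmas. The first one is a converse to Lemma~\ref{local}.

\begin{lemma}\label{test}
For every $\sigma>0$ there is $\Lambda=\Lambda(\sigma)$, independent of $\phi$,
with the following property. If $t>0$ and $r(a)\ge\Lambda t$, then there is
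$v\in\mathcal C_c^\infty(\C)$ with
\[
\int_{D(a,t)}|v|^2e^{2\phi}dm=t^2,\qquad\|\dbar v\|_{-\phi}\le\sigma .
\]
\end{lemma}

\begin{proof}
We may assume that $a=0$ and $t=1$. Let $M\ge4$ and $D=D(0,M)$, so that
$\kappa(D)\le M/\Lambda$. Choose an exceptional set $E$ in $D$, its holomorphic
function $f$, and $g\in W_0^{1,2}(2D)$ with $0\le g\le1$, $g=1$ a.e.\ on an open
set $U\supset E$, and $\|\nabla g\|_{L^2}^2\le2M/\Lambda$. Let $\eta$ be $1$ on
$\D$, $0$ for $|w|\ge M/2$, and harmonic in between. Then
$\|\nabla\eta\|^2_{L^2}=2\pi/\log(M/2)$.

The function $\eta(1-g)$ is supported in the compact set
$\overline{D(0,M/2)}\setminus U$. This set lies in $D\setminus E$, so $f$ is
holomorphic and zero-free near it, and $e^{-1}\le e^\phi/|f|\le e$ on it. Hence
$v=\eta(1-g)/f$, extended by zero, is in $W^{1,2}(\C)$ and
\[
\|\dbar v\|_{-\phi}\lesssim(\log M)^{-1/2}+(M/\Lambda)^{1/2},\qquad
\|ve^\phi\|_{L^2(\D)}\ge e^{-1}\bigl(\sqrt\pi-\|g\|_{L^2}\bigr).
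\]
Also $\|g\|_{L^2}\lesssim M(M/\Lambda)^{1/2}$. Choose $M$ large and then
$\Lambda$ large. Since $e^\phi$ is locally bounded, we may mollify $v$, and
finally we normalize it.
\end{proof}

\begin{lemma}\label{rellich}
Let $\Sigma=\{a:\mu(\{a\})\ge2\pi\}$, a discrete set. Let
$v_n\in\mathcal C_c^\infty(\C)$ be such that $\|\dbar v_n\|_{-\phi}$ and
$\|v_ne^\phi\|_{L^2(\D)}$ are bounded. Then there is $v$ such that, along a
subsequence, $v_n\to v$ in $L^1_{loc}(\C\setminus\Sigma)$ and
$v_ne^\phi\to ve^\phi$ in $L^2_{loc}(\C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{diamagnetic} and Poincar\'e's inequality, $|v_n|e^\phi$ is bounded
in $W^{1,2}_{loc}$, hence in $L^4_{loc}$. The Riesz decomposition and Jensen's
inequality show that $e^{-2\phi}$ is locally integrable off $\Sigma$. So $v_n$
and $\dbar v_n$ are bounded in $L^1_{loc}(\C\setminus\Sigma)$. For
$\chi\in\mathcal C_c^\infty(\C\setminus\Sigma)$, the functions
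$\chi v_n=(\pi w)^{-1}*\dbar(\chi v_n)$ are then precompact in $L^1$. Thus a
subsequence of $v_n$ converges in $L^1_{loc}(\C\setminus\Sigma)$ and a.e. The
bound in $L^4_{loc}$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted} (b)]
Let $\sigma=1/(3B)$ and $t=\tau(a)$, and suppose that
$r(a)\ge\Lambda(\sigma)t$. Take $v$ from Lemma~\ref{test} and put
$f=\one_{D(a,t)}\bar ve^{2\phi}$. Then $\|f\|_\phi=t$, and $\tau\le2t$ on
$D(a,t)$. By \eqref{duality},
\[
t^2=\int fv\,dm\le\sigma\|Nf\|_\phi\le2B\sigma t^2=\tfrac23t^2 ,
\]
which is absurd. Hence $r\le\Lambda(\sigma)\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Theorem~\ref{weighted} (a) with $\psi=0$ gives $\|N\|\lesssim\sup r$. Part (b),
with $\tau\equiv\|N\|$ and $B=1$, gives the reverse inequality.

If $r$ does not tend to $0$, there are $t>0$ and $a_j\to\infty$ with
$r(a_j)\ge\Lambda(1)t$. Let $v_j$ be given by Lemma~\ref{test} and
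$f_j=t^{-1}\one_{D(a_j,t)}\bar v_je^{2\phi}$. These functions have norm $1$ and
tend weakly to $0$. By \eqref{duality}, $\|Nf_j\|_\phi\ge\int f_jv_j\,dm=t$, so
$N$ is not compact.

Suppose that $r\to0$ at infinity. By Proposition~\ref{radius} (a), proved below,
$r$ is locally bounded, since $r\equiv\infty$ when $\phi=\log|G|$. So $r$ is
bounded. Let
$\mathcal K=\{ve^\phi:v\in\mathcal C_c^\infty,\ \|\dbar v\|_{-\phi}\le1\}$. By
Proposition~\ref{hardy}, $\mathcal K$ is bounded in $L^2(\C)$, and the norm of
its elements in $L^2(|w|>R)$ is at most $A\sup_{|w|>R}r(w)$. With
Lemma~\ref{rellich} this shows that $\mathcal K$ is precompact in $L^2(\C)$. If
$f_n\to0$ weakly in $L^2(e^{-2\phi})$, then $f_ne^{-\phi}\to0$ weakly in
$L^2(\C)$, hence uniformly against $\mathcal K$. By \eqref{duality},
$\|Nf_n\|_\phi\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radius}]
(a) If $\phi=\log|G|$ and $F\in\mathcal F^2_\phi$, then $F/G$ is meromorphic and
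in $L^2(\C)$, so $F=0$. For any $\phi$, we know that $r>0$ a.e.\ and that $r$ is
upper semicontinuous. It remains to see that $\phi=\log|G|$ if $r$ is infinite at
one point, say at $0$.

In that case Lemma~\ref{test} gives $v_n$ with $\|v_ne^\phi\|_{L^2(\D)}=1$ and
$\|\dbar v_n\|_{-\phi}\to0$. Let $v$ be a limit as in Lemma~\ref{rellich}. Since
$\dbar v_n\to0$ in $L^1_{loc}(\C\setminus\Sigma)$, $v$ is holomorphic off
$\Sigma$. By Lemma~\ref{diamagnetic}, $|v|e^\phi$ is a.e.\ equal to a constant
$c$, which is positive by the normalization. Then $G=c/v$ satisfies $|G|=e^\phi$
a.e., so it is locally bounded and extends to an entire function. The subharmonic
functions $\phi$ and $\log|G|$ agree a.e., hence everywhere.

(b) Let $D\ni z$ have radius at most $c\rho(z)$. By (D1),
$\mu(D)\lesssim c^\gamma$. If $c$ is small, (D2) shows that the empty set is
exceptional in $D$, with $f=e^H$, so $\kappa(D)=0$. As $\kappa<10$ always,
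$r(z)\ge c\rho(z)/10$. On the other hand, H\"ormander's theorem for the weight
$\widetilde\phi$ of (D3) gives $\|Nf\|_\phi\lesssim\|\rho f\|_\phi$. By
Theorem~\ref{weighted} (b), $r\lesssim\rho$. Since $\rho$ is continuous,
$d_\phi(z,\zeta)$ is the supremum of $\psi(z)-\psi(\zeta)$ over the bounded
locally Lipschitz $\psi$ with $|\nabla\psi|\le1/\rho$, and so
$d_\phi^*\sim d_\phi$. The last assertion is (D2) in $D(z,r(z))$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

We add small bumps to $\widetilde\phi$, each of which can be switched on or off.
Switching a bump at a point $a$ changes the kernel $K(\cdot,z)$ in a whole
neighborhood of $a$ by a definite fraction of $K(a,z)$. This will limit the rate
of decay. We write $d=d_\phi$ and $D^s(a)=D(a,s\rho(a))$, and we recall that
$\rho(a)/2\le\rho\le2\rho(a)$ on $D^{1/2}(a)$.

Let $0<\delta\le1/10$, to be chosen later. Take a maximal family of pairwise
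disjoint disks $D_j=D^\delta(a_j)$, $j\in\mathbb N$. It is locally finite. By
maximality, and since $\rho$ is $1$-Lipschitz, every disk $D^{4\delta}(a)$
contains some $D_j$. Fix a nonzero $\theta\in\mathcal C_c^\infty(\D)$ with
$0\le\theta\le1$, and put $\theta_j(w)=\theta((w-a_j)/(\delta\rho(a_j)))$. For
$\omega\in\{0,1\}^{\mathbb N}$ define
\[
\phi_\omega=\widetilde\phi+\eta\delta^2\sum_j\omega_j\theta_j .
\]
We have $|\Delta(\phi_\omega-\widetilde\phi)|\lesssim\eta\rho^{-2}$. So we can fix
$\eta>0$, independent of $\delta$, such that $\Delta\phi_\omega\sim\rho^{-2}$ and
$|\phi_\omega-\phi|\lesssim1$. We write $K_\omega$ and $\widehat K_\omega$ for the
corresponding kernels. Until $\delta$ is chosen, the implicit constants do not
depend on $\delta$, $\omega$ or the parameter $L$ below.

The norms $\|\cdot\|_{\phi_\omega}$ and $\|\cdot\|_\phi$ are uniformly
equivalent. By (D4), the extremal property of $K_\omega(w,w)$ and the
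Cauchy--Schwarz inequality,
\begin{equation}\label{coarse}
\widehat K_\omega(w,w)\sim1,\qquad\widehat K_\omega(b,w)\lesssim1 .
\end{equation}
By (D2) there is $H_a$ holomorphic in $D^1(a)$ with $|\phi-\Re H_a|\lesssim1$.
The function
\[
q_\omega(b,w)=\rho(a)^2K_\omega(b,w)\,e^{-H_a(b)-\overline{H_a(w)}}
\]
is holomorphic in $b$ and $\bar w$, it is bounded for $b,w\in D^{1/2}(a)$, and
$q_\omega(a,a)\sim1$. By Cauchy's estimates there is $c_0\in(0,1/4)$ such that
\begin{equation}\label{near}
\Bigl|\frac{q_\omega(b,w)}{q_\omega(a,a)}-1\Bigr|\le\frac1{10},\qquad
b,w\in D^{c_0}(a).
\end{equation}
Finally, the reproducing properties of $K_{\omega'}$ and of $K_\omega$ give
\begin{equation}\label{resolvent}
K_\omega(b,z)-K_{\omega'}(b,z)=\int K_{\omega'}(b,w)K_\omega(w,z)
\bigl(e^{-2\phi_{\omega'}(w)}-e^{-2\phi_\omega(w)}\bigr)\,dm(w).
\end{equation}

\begin{lemma}\label{flip}
One can choose $\delta$, $L$ and $c>0$, depending only on the doubling constant,
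so that the following holds. Let $z,\zeta\in\C$, and prescribe $\omega_j$
arbitrarily for some (possibly none) of the indices with
$d(a_j,\zeta)>d(z,\zeta)+2$. Then there is $\omega$ taking the prescribed values
such that $\widehat K_\omega(\zeta,z)>c\,e^{-Ld(z,\zeta)}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences with the prescribed values, and for a large
$L$ put
\[
M(w)=\sup_{\omega\in\Omega}\widehat K_\omega(w,z),\qquad
\Phi(w)=M(w)e^{-Ld(w,\zeta)}.
\]
By \eqref{coarse}, $M\lesssim1$ and $M(z)\sim1$. Choose $a$ with
$\Phi(a)>\frac12\sup\Phi$. From $\Phi(a)>\frac12\Phi(z)$ we get
$d(a,\zeta)\le d(z,\zeta)+1$ if $L$ is large. For $w\in D^{1/(2L)}(a)$ we have
$d(w,a)\le1/L$, and hence $M(w)\le2e\,M(a)$.

Take $\omega\in\Omega$ with $\widehat K_\omega(a,z)\ge M(a)/2$, and let
\[
p(w)=\rho(a)\rho(z)e^{-\phi(z)}K_\omega(w,z)e^{-H_a(w)}.
\]
This function is holomorphic in $D^{1/2}(a)$, where
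$|p|\sim\widehat K_\omega(\cdot,z)$. Thus $|p|\lesssim M(a)\lesssim|p(a)|$ in
$D^{1/(2L)}(a)$. By Cauchy's estimates there is $c_1\in(0,1/10)$, independent of
$L$ and $\delta$, such that
\begin{equation}\label{flat}
\Bigl|\frac{p(w)}{p(a)}-1\Bigr|\le\frac1{10},\qquad w\in D^{4c_1/L}(a).
\end{equation}
We now set $\delta=c_1/L$, with $L$ so large that $4\delta\le c_0$.

Choose $j$ with $D_j\subset D^{4\delta}(a)$. Then $d(a_j,a)\le8\delta\le1$, so
$\omega_j$ is not prescribed. Let $\omega'\in\Omega$ differ from $\omega$ only in
the coordinate $j$. For $b\in D^{c_0}(a)$, \eqref{resolvent} reads
\[
\rho(a)\rho(z)e^{-\phi(z)-H_a(b)}\bigl(K_\omega(b,z)-K_{\omega'}(b,z)\bigr)
=\int_{D_j}q_{\omega'}(b,w)\,p(w)\,d\nu(w),
\]
where
$d\nu=\rho(a)^{-2}e^{2\Re H_a}(e^{-2\phi_{\omega'}}-e^{-2\phi_\omega})\,dm$. This
measure has constant sign and $|\nu(D_j)|\sim\delta^4$. By \eqref{near} and
\eqref{flat}, the quotient of the integrand by $q_{\omega'}(a,a)p(a)$ is within
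$1/4$ of $1$. So the modulus of the integral is $\gtrsim\delta^4M(a)$. The left
side is $\lesssim M(b)$, since $\omega,\omega'\in\Omega$. We conclude that
\begin{equation}\label{harnack}
M(b)\ge c_2L^{-4}M(a),\qquad b\in D^{c_0}(a),
\end{equation}
with $c_2>0$ independent of $L$. Fix $L$ so large that, in addition,
$c_2L^{-4}e^{c_0L/4}\ge2$.

Suppose that $\zeta\notin D^{c_0}(a)$. Every curve from $a$ to $\zeta$ meets the
circle $\partial D^{c_0/2}(a)$ after a $d$-length of at least $c_0/4$. So there
is $b$ on this circle with $d(b,\zeta)\le d(a,\zeta)-c_0/4$. Then
\eqref{harnack} gives $\Phi(b)\ge2\Phi(a)>\sup\Phi$, which is impossible.
Therefore $\zeta\in D^{c_0}(a)$, and by \eqref{harnack}
\[
M(\zeta)\ge c_2L^{-4}\Phi(a)\ge\tfrac12c_2L^{-4}\Phi(z)
\gtrsim L^{-4}e^{-Ld(z,\zeta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Part (a) is Lemma~\ref{flip} with no prescribed values. For (b), give
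$\{0,1\}^{\mathbb N}$ the product topology. For each integer $R\ge0$ let $U_R$ be
the set of $\omega$ such that $\widehat K_\omega(\zeta,z)>ce^{-LR}$ for some pair
of points with $d(z,\zeta)=R$.

If $\omega'$ agrees with $\omega$ for $j\le n$, then \eqref{resolvent} and
\eqref{coarse} give
\[
|K_\omega(\zeta,z)-K_{\omega'}(\zeta,z)|\lesssim
\frac{e^{\phi(\zeta)}}{\rho(\zeta)}
\bigl\|\one_{\bigcup_{j>n}D_j}K_\omega(\cdot,z)\bigr\|_\phi ,
\]
which tends to $0$ as $n\to\infty$. So $U_R$ is open. It is also dense. Indeed,
$\rho(w)\le\rho(0)+|w|$ implies that $d(0,\zeta)\to\infty$ as $\zeta\to\infty$.
Given finitely many prescribed coordinates, we can therefore choose $\zeta$ at
distance more than $R+2$ from the corresponding points $a_j$, take $z$ with
$d(z,\zeta)=R$, and apply Lemma~\ref{flip}. By Baire's theorem some $\omega$
belongs to all the $U_R$. The weight $\varphi=\phi_\omega$ satisfies (b) for
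every real $R\ge0$, with $ce^{-L}$ in place of $c$.
\end{proof}

\end{document}
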